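\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}}

\begin{document}

\centerline{\Large\bf Uniqueness down to the mean field temperature}
\vskip 0.1cm
\centerline{\Large\bf for the Edwards--Anderson spin glass}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Using an expansion in which the signs of the couplings are averaged first, we prove that a finite range Ising spin glass on $\Z^d$ with symmetric disorder has almost surely a unique Gibbs state, exponentially decaying correlations and a smooth free energy, at every temperature above the mean field critical temperature. For nearest neighbor couplings of unit variance this covers $T\geq\sqrt{2d}$, whereas the classical uniqueness criteria need $T$ of order $d$. We also show that in zero field, as the dimension or the range grows, the spin glass susceptibility tends to its mean field value above this temperature and to infinity below it, uniformly in the volume.
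\end{abstract}

\section{Introduction}

Spin glasses were introduced to describe magnetic alloys whose interactions have random signs \cite{EA}. Their mean field theory \cite{SK} has since found uses in optimization and inference, and much of it is now rigorous \cite{T}. Far less is known about the lattice models which that theory is meant to approximate. See \cite{N} for an introduction.

We consider spins $\si_x=\pm1$ with Gibbs weight $\exp[\sum J_{xy}\si_x\si_y+h\sum\si_x]$. The couplings are independent and symmetrically distributed, with variance
\begin{equation}
\E J_{xy}^2=\beta^2S_{xy},\qquad \sum_yS_{xy}=1 .
\end{equation}
In the Sherrington--Kirkpatrick (SK) model there are $N$ sites and $S$ is constant. For $h=0$ its critical point is $\beta=1$, and the spin glass susceptibility satisfies \cite{ALR}\cite{T}
\begin{equation}
\frac1N\sum_{x,y}\E\av{\si_x\si_y}^2\ \longrightarrow\ \frac1{1-\beta^2},\qquad \beta<1 .
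\label{SK}
\end{equation}
Our interest is in $x,y\in\Z^d$ and a profile $S$ of fixed finite range $W$. The main examples are the Edwards--Anderson model, where $S_{xy}=1/(2d)$ for nearest neighbors, and the Kac model, where $S$ is spread evenly over a cube of side of order $W$. The number $\delta=\max S_{xy}$ measures the distance from mean field theory.

For a ferromagnet the mean field critical temperature is an upper bound on the true one, and Fisher \cite{F} sharpened this by bounding correlations by a sum over self-avoiding walks. Our purpose is to establish the same facts for spin glasses. The difficulty is that, in the examples above, $\sum_y|J_{xy}|$ has size $\beta\delta^{-1/2}$. For $\beta$ of order one and small $\delta$, the ferromagnet with couplings $|J_{xy}|$ is strongly ordered. An infinite sample contains arbitrarily large regions which are gauge equivalent to it.

We prove that on every graph, and in every external field,
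\begin{equation}
\E\av{\si_x;\si_y}^2\ \leq\ \sum_{\gamma:x\to y}\ \prod_{e\in\gamma}\E\tanh^2J_e ,
\label{fisher}
\end{equation}
where $\av{\,\cdot\,;\,\cdot\,}$ is the covariance and $\gamma$ runs over self-avoiding walks. For $\beta<1$ the right side is at most $(1-\beta^2S)^{-1}_{xy}$, the propagator predicted by mean field theory. On $\Z^d$ we then show that the Gibbs state is almost surely unique whenever the walk series converges geometrically. This includes all $\beta\leq1$, in every dimension and for every range. Theorem~1 gives the full statement.

The classical results on uniqueness rest on cluster expansions or percolation \cite{FI}\cite{BD}\cite{DKP}\cite{N}. They see only the moduli $|J_{xy}|$, and in our examples they require $\beta=O(\delta^{1/2})$. Fr\"ohlich and Zegarlinski \cite{FZ} made use of the random signs. They treated square summable interactions for sufficiently small $\beta$, with boundary conditions independent of the couplings. Pei \cite{P} has recently exhibited a regime where the susceptibility is finite although the two-replica clusters percolate. Spectral criteria \cite{BB} reach $\beta<1/4$ for the SK model, but in infinite volume the norm of $J$ is set by the rare regions just mentioned. In the whole range $\beta<1$ it is known that the free energy of the Kac model approaches that of SK as $W\to\infty$ \cite{B}\cite{FT}. This does not exclude a transition at fixed $W$. The weights $\tanh^2J$ are known to be the right ones on trees \cite{CCST}\cite{EKPS}. They also occur in bounds on the Nishimori line \cite{AB}\cite{PW}, whose Bayesian structure is absent for symmetric disorder. To our knowledge, neither (\ref{fisher}) on general graphs nor uniqueness for all $\beta<1$ was known.

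It is believed that for $d\geq3$ and $h=0$ there is a spin glass phase at low temperature. That question remains open here. We show only that the susceptibility is unbounded as $\delta\to0$ when $\beta\geq1$, so that no bound uniform in $\delta$ extends past the mean field point. For $h\neq0$ our threshold is not expected to be optimal.

The expansion has a parallel in the work of Disertori, Pinson and Spencer \cite{DPS} on random band matrices, which stand to GUE as our models stand to SK. They controlled the density of states at fixed band width in infinite volume, at energies where individual Green's functions are not expected to decay exponentially. Two features of their proof have analogues here. First, the disorder is averaged before any absolute value is taken, so that decay comes from oscillating signs. Second, the expansion grows inductively from the observable, and the region it has not reached has partition function one. In \cite{DPS} this normalization is produced by supersymmetry. We use no Grassmann integral or saddle point. We obtain the normalization by expanding a unit vector, the square root of a Gibbs marginal. No constant is then lost at any step, and for this reason the expansion converges up to the mean field point.

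Each step pins one spin and views its couplings as random fields on the others. Adhikari, Brennecke, von Soosten and Yau \cite{ABSY} used this device for the SK model, in a recursion based on It\^o's formula which closes for $\beta^2<\ln2$. Pinning along self-avoiding walks is also familiar from \cite{We}. The interplay of gauge symmetry with orthogonal expansions in the couplings appears in \cite{C}.

The expansion alone cannot give uniqueness, since it needs boundary conditions independent of the couplings. On a tree with branching number $k$ and couplings $\pm j$, the walk series converges when $k\tanh^2j<1$, but there are several Gibbs states as soon as $k\tanh j>1$. Additional states of this kind also occur in long range spin glasses \cite{GNS}. We exclude them on $\Z^d$ by an entropy argument. It shows that a difference between two Gibbs states would have to grow exponentially with the distance from the origin.

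Sec.~2 states the results. Sec.~3 uses gauge symmetry to extract one bond, and Sec.~4 estimates that bond. In Sec.~5 we iterate and obtain bounds in any finite volume. Sec.~6 treats the infinite volume limit.

\paragraph{Notation}
The letters $K$ and $c$ stand for large and small positive constants which may change from line to line. They may depend on the parameters of the model, but never on the volume or the boundary condition. We write $|x|$ for the sup norm, $\La_r=\{x\in\Z^d:|x|\leq r\}$ and $Q(x,r)=x+\La_r$. For two spin distributions, $\|\rho-\rho'\|_D$ is the $\ell^1$ distance between their marginals on $D$, and $H_D(\rho|\rho')$ is the relative entropy of these marginals. We drop $D$ from $H_D$ when it is the whole volume.

\section{Model}

Let $d\geq1$. Let $S_{xy}=S(x-y)\geq0$ be symmetric, with $S(0)=0$, $S(x)=0$ for $|x|>W$, and $\sum_xS(x)=1$. Put $\delta=\max S$. The couplings are
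\begin{equation}
J_{xy}=\beta\sqrt{S_{xy}}\ \xi_{xy}.
\label{J}
\end{equation}
Here the $\xi_{xy}$, indexed by unordered pairs, are independent copies of a symmetric variable $\xi$ with $\E\xi^2=1$ and all moments finite. Gaussian and $\pm1$ disorder are included.

For finite $\La\subset\Z^d$, a boundary condition $\eta$ and a field $h\in\R$, define
\begin{equation}
\mu^\eta_\La(\si)=\frac1{Z^\eta_\La}\exp\Big[\sum_{\{x,y\}\cap\La\neq\emptyset}J_{xy}\si_x\si_y+h\sum_{x\in\La}\si_x\Big],
\qquad \si=\eta\ \text{ off }\La .
\end{equation}
This depends on $\eta$ only through $\partial\La$, the set of sites outside $\La$ within distance $W$ of it. A Gibbs state is a measure on $\{\pm1\}^{\Z^d}$ with these conditional distributions. No restriction is placed on how it depends on $J$.

For $L>W$ we also use $\La_L$ with periodic boundary conditions, giving the bonds which wrap around their own independent couplings. Its pressure and susceptibility are
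\begin{equation}
{\cal P}_L(\beta,h)=\frac1{|\La_L|}\E\ln Z_L^{\rm per},\qquad
\chi_L=\sum_{y\in\La_L}\E\big(\av{\si_0\si_y}^{\rm per}_L\big)^2 .
\end{equation}

For a bond $e$ and a self-avoiding walk $\gamma$ set
\begin{equation}
p_e=\E\tanh^2J_e,\qquad p(\gamma)=\prod_{e\in\gamma}p_e,\qquad
G(x,A)=\sum_{\gamma:x\to A}p(\gamma).
\label{G}
\end{equation}
The sum is over self-avoiding walks from $x$ which end at their first visit to $A$. Thus $G(x,A)=1$ for $x\in A$. We write $G(x,y)$ for $G(x,\{y\})$.

Let $c_n(\beta)$ be the total weight $p(\gamma)$ of the $n$ step self-avoiding walks from the origin. It is submultiplicative in $n$ and nondecreasing in $\beta\geq0$. Define
\begin{equation}
\kappa(\beta)=\lim_{n\to\infty}c_n(\beta)^{1/n},\qquad
\beta_*=\sup\{\beta\geq0:\kappa(\beta)<1\}.
\end{equation}
We have $\kappa(\beta)\leq\sum_yp_{0y}$. This sum is continuous in $\beta$ and strictly less than $\beta^2$ for $\beta>0$. Hence
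\begin{equation}
\beta_*>1 .
\end{equation}

\begin{theor}
Let $0\leq\beta<\beta_*$ and $h\in\R$.
\begin{itemize}
\item[(a)] With probability one there is exactly one Gibbs state.
\item[(b)] In this state $\E\av{\si_x;\si_y}^2\leq G(x,y)\leq Ke^{-c|x-y|}$.
\item[(c)] The pressure ${\cal P}=\lim_L{\cal P}_L$ is $C^\infty$ on $[0,\beta_*)\times\R$.
\end{itemize}
Moreover, let $h=0$ and fix the law of $\xi$ and any $\beta>0$. As $\delta\to0$,
\begin{equation}
\chi_L\ \longrightarrow\
\begin{cases}(1-\beta^2)^{-1}&\beta<1\\ \quad\infty&\beta\geq1\end{cases}
\label{chi}
\end{equation}
uniformly in $d$, $S$ and $L>W$.
\end{theor}

\paragraph{Remarks}
For nearest neighbor couplings $\xi_{xy}/T$ the condition $\kappa<1$ reads
\begin{equation}
z_d\ \E\tanh^2(\xi/T)<1,
\end{equation}
where $z_d\leq2d-1$ is the connective constant of $\Z^d$. So the theorem also holds at every temperature above that of the Bethe approximation. Take $\xi=\pm1$. The bounds $z_2<2.68$ and $z_3<4.74$ of \cite{PT} give $T>1.41$ for $d=2$ and $T>2.02$ for $d=3$. The corresponding ferromagnets order at $T\simeq2.27$ and $T\simeq4.51$.

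\paragraph{Outline of the paper}
Theorem~2 bounds by $G(x,A)$ the effect of one spin on the joint law of all the spins in a set $A$. It contains (\ref{fisher}). The bound allows an arbitrary interaction inside $A$, and this freedom is essential for uniqueness. Theorem~3 gives a matching lower bound and proves (\ref{chi}). Part (a) follows from Theorem~4, which controls all boundary conditions at once. Parts (b) and (c) are proved in Sec.~6.4.

\section{Gauge symmetric approach}

In Secs.~3, 4 and 5.1 the geometry plays no role. Let $V$ be a finite set. Let the couplings $J_{xy}$, $\{x,y\}\subset V$, be independent, each with an arbitrary symmetric law. Some may vanish identically. Define $p_e$ and $G$ by (\ref{G}), using walks in $V$.

Fix a nonempty set $A\subset V$, a function $g>0$ of $\si_A=(\si_x)_{x\in A}$, and probability measures $\la=(\la_x)_{x\in V}$ on $\{\pm1\}$. Neither $g$ nor $\la$ is random. Consider
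\begin{equation}
\mu_\la(\si)=\frac1Z\ g(\si_A)\prod_{x\in V}\la_x(\si_x)\ \exp\Big[\sum_{\{x,y\}}J_{xy}\si_x\si_y\Big].
\label{system}
\end{equation}
The $\la_x$ encode fields and boundary conditions. We call $x$ {\em pinned} if $\la_x$ is a point mass. Let $\la^{x,\pm}$ be obtained from $\la$ by pinning $x$ to $\pm1$, and let $P_\la$ be the law of $\si_A$ under $\mu_\la$. Conditioning on $\si_x$ gives
\begin{equation}
P_\la=a\,P_{\la^{x,+}}+(1-a)\,P_{\la^{x,-}},\qquad a=\mu_\la(\si_x=1).
\label{mix}
\end{equation}

Fix $\theta\in\{\frac12,1\}$. We introduce the vector $\Psi_\la$ and the quantity to be expanded,
\begin{equation}
\Psi_\la=\big(P_\la(\tau)^\theta\big)_{\tau\in\{\pm1\}^A},\qquad
D_x(\la)=\E\,\|\Psi_{\la^{x,+}}-\Psi_{\la^{x,-}}\|_2^2 .
\end{equation}
The entries of $\Psi_\la$ are nonnegative and its Euclidean norm is at most one. Therefore
\begin{equation}
D_x(\la)\leq2
\label{norm}
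\end{equation}
whatever the size of $V$ and $A$. This is analogous to the identity $Z_{Y^c}=1$ in \cite{DPS}.

\begin{lemma}
Let $x\notin A$. For a function $F$ of the couplings, let $\nabla_yF$ be its value with $J_{xy}$ replaced by $|J_{xy}|$, minus its value with $J_{xy}$ replaced by $-|J_{xy}|$. Then
\begin{equation}
D_x(\la)\leq\sum_{y\neq x}\E\,\|\nabla_y\Psi_{\la^{x,+}}\|_2^2 .
\end{equation}
\end{lemma}

\paragraph{Proof}
Write $J_{xy}=\vep_y|J_{xy}|$, with uniform signs $\vep_y$ independent of each other, of the moduli and of the remaining couplings. Condition on everything except $\vep=(\vep_y)_{y\neq x}$, and put $F(\vep)=\Psi_{\la^{x,+}}$. Reversing $\si_x$ and all the $\vep_y$ leaves the exponent in (\ref{system}) unchanged. It does not affect $\si_A$, because $x\notin A$. Hence $\Psi_{\la^{x,-}}=F(-\vep)$.

Let $\Delta(\vep)=F(\vep)-F(-\vep)$. We decouple the two factors in $\|\Delta\|_2^2$ by giving the second one signs $\vep'$ with $\E\vep_y\vep_y'=s$. By (\ref{noise}),
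\begin{equation}
I(s):=\E_{\vep,\vep'}\,\Delta(\vep)\cdot\Delta(\vep')=4\sum_{|B|\ {\rm odd}}s^{|B|}\|\hat F(B)\|_2^2 .
\end{equation}
The decoupled term $I(0)$ vanishes. Using (\ref{dirichlet}) we get
\begin{equation}
I(1)=\int_0^1I'(s)\,ds\leq4\sum_B|B|\,\|\hat F(B)\|_2^2=\sum_{y\neq x}\E_\vep\|\nabla_yF\|_2^2 .
\end{equation}
This is the Poincar\'e inequality on the discrete cube. Now average over the conditioned variables. \qed

\section{Single bond analysis}

Once $x$ is pinned, $J_{xy}$ acts as a field on $y$. Changing its sign only changes the weight $a$ in the decomposition (\ref{mix}) at $y$. The next lemma measures the effect. For $\theta=\frac12$ it is a pointwise form of the strong data processing inequality for a binary channel, compare \cite{PW}.

\begin{lemma}
Let $j\geq0$, and let $a,b\in(0,1)$ satisfy $a(1-b)=e^{4j}\,b(1-a)$. For $u,v\geq0$ and $\theta\in\{\frac12,1\}$,
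\begin{equation}
\Big|\big(au+(1-a)v\big)^\theta-\big(bu+(1-b)v\big)^\theta\Big|\leq\tanh j\ |u^\theta-v^\theta| .
\end{equation}
\end{lemma}

\paragraph{Proof}
Put $X=\sqrt{a(1-b)}$ and $Y=\sqrt{b(1-a)}$. Then $X/Y=e^{2j}$, and $X+Y\leq1$ by the Cauchy--Schwarz inequality. Thus
\begin{equation}
a-b=X^2-Y^2=(X+Y)^2\tanh j ,
\end{equation}
which settles $\theta=1$.

For $\theta=\frac12$ we may assume $u+v>0$. Let $N_a=\sqrt{au+(1-a)v}$. Cauchy--Schwarz with the unit vectors $(\sqrt{1-b},\sqrt b)$ and $(\sqrt{1-a},\sqrt a)$ gives
\begin{equation}
N_a\geq X\sqrt u+Y\sqrt v,\qquad N_b\geq Y\sqrt u+X\sqrt v .
\end{equation}
So $N_a+N_b\geq(X+Y)(\sqrt u+\sqrt v)$, and
\begin{equation}
|N_a-N_b|=\frac{(a-b)|u-v|}{N_a+N_b}\leq(X+Y)\tanh j\ |\sqrt u-\sqrt v| .
\end{equation}
Since $X+Y\leq1$, the claim follows. \qed

\begin{lemma}
For $x\notin A$,
\begin{equation}
D_x(\la)\leq\sum_{\substack{y\neq x\\ y\ {\rm not\ pinned\ in}\ \la}}p_{xy}\,D_y(\la^{x,+}).
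\label{step}
\end{equation}
\end{lemma}

\paragraph{Proof}
Write $\bar\la=\la^{x,+}$ and consider the term $y$ in Lemma~1. If $y$ is pinned, then $\mu_{\bar\la}$ does not depend on $J_{xy}$ and the term vanishes.

Otherwise apply (\ref{mix}) to $\bar\la$ at the site $y$. The two laws $P_{\bar\la^{y,\pm}}$ do not depend on $J_{xy}$, since both ends of this bond are pinned. The odds $\mu_{\bar\la}(\si_y=1)/\mu_{\bar\la}(\si_y=-1)$ equal $e^{2J_{xy}}$ times a positive number which does not depend on $J_{xy}$. Lemma~2 with $j=|J_{xy}|$, applied to each entry, gives
\begin{equation}
\|\nabla_y\Psi_{\bar\la}\|_2^2\leq\tanh^2J_{xy}\ \|\Psi_{\bar\la^{y,+}}-\Psi_{\bar\la^{y,-}}\|_2^2 .
\end{equation}
The two factors on the right are independent. Their expectations are $p_{xy}$ and $D_y(\bar\la)$. \qed

\section{Finite volume estimate}

Theorem~2 contains the upper bounds used in the rest of the paper. Theorem~3 shows that they become exact in the mean field limit.

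\begin{theor}
For the system (\ref{system}), $\theta\in\{\frac12,1\}$ and every $x\in V$,
\begin{equation}
D_x(\la)\leq2\,G(x,A).
\label{walk}
\end{equation}
If $\la$ and $\la'$ agree outside $B\subset V$, then
\begin{equation}
\E\,\|\mu_\la-\mu_{\la'}\|_A\leq3\sum_{x\in B}G(x,A)^{1/2}.
\label{change}
\end{equation}
If $g\equiv1$, then for all $x,y\in V$
\begin{equation}
\E\av{\si_x;\si_y}^2\leq G(x,y).
\label{cov}
\end{equation}
\end{theor}

\begin{theor}
Let $S$ be a symmetric stochastic matrix on a finite set $V$, with zero diagonal and largest entry $\delta$. Let $J$ be given by (\ref{J}), with $\beta>0$ and the law of $\xi$ fixed. Take zero field, and put
\[
Z=\sum_\si e^{\sum J_{xy}\si_x\si_y},\qquad \chi=\frac1{|V|}\sum_{x,y}\E\av{\si_x\si_y}^2 .
\]
Along any sequence of pairs $(V,S)$ with $\delta\to0$,
\begin{equation}
\chi\ \longrightarrow\ \sum_{k\geq0}\beta^{2k}\ \in(1,\infty].
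\label{chiV}
\end{equation}
For $\beta<1$ we also have
\begin{equation}
0\leq\ln2+\frac1{|V|}\sum_e\E\ln\cosh J_e-\frac1{|V|}\E\ln Z\leq\frac{\beta^6\,\delta}{4(1-\beta^2)} .
\label{press}
\end{equation}
\end{theor}

Taking $V$ to be the periodic cube in (\ref{chiV}) gives (\ref{chi}).

\subsection{Proof of Theorem 2}

For $x\in A$, (\ref{walk}) is (\ref{norm}). Otherwise we start from the root $x_0=x$ and apply (\ref{step}) repeatedly. After $k$ steps a typical term is
\begin{equation}
p_{x_0x_1}\cdots p_{x_{k-1}x_k}\ D_{x_k}(\la^{(k)}),
\end{equation}
where $\la^{(k)}$ is $\la$ with $x_0,\dots,x_{k-1}$ pinned to $+1$. If $x_k\in A$ we stop and bound the last factor by (\ref{norm}). If not, we apply (\ref{step}) again. The new site is unpinned and differs from $x_k$, so the walk is self-avoiding. A walk which cannot be continued gives an empty sum. The process ends after at most $|V|$ steps and yields (\ref{walk}).

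For (\ref{change}) we change one site at a time, so we may assume $B=\{x\}$. By (\ref{mix}), both $P_\la$ and $P_{\la'}$ lie on the segment joining $P_+=P_{\la^{x,+}}$ and $P_-=P_{\la^{x,-}}$. Hence
\begin{equation}
\|P_\la-P_{\la'}\|_1\leq\|P_+-P_-\|_1\leq2\,\|\sqrt{P_+}-\sqrt{P_-}\|_2 .
\end{equation}
By (\ref{walk}) with $\theta=\frac12$, the expectation is at most $2\sqrt{2G(x,A)}$.

For (\ref{cov}) take $A=\{y\}$ and $\theta=1$. With $I=P_+(1)-P_-(1)$ we have $\av{\si_x;\si_y}=(1-\av{\si_x}^2)\,I$ and $D_x(\la)=2\,\E I^2$. So (\ref{cov}) follows from (\ref{walk}). \qed

\subsection{Proof of Theorem 3}

\subsubsection{Upper bound and pressure}

Let $\beta<1$. In zero field $\av{\si_x}=0$. Since $p_{xy}\leq\beta^2S_{xy}$, (\ref{cov}) gives
\begin{equation}
\E\av{\si_x\si_y}^2\leq(1-\beta^2S)^{-1}_{xy},\qquad \chi\leq\frac1{1-\beta^2}.
\label{upper}
\end{equation}

To prove (\ref{press}), switch on the bonds one at a time. The bond $e=\{x,y\}$ multiplies $Z$ by $(1+tm)\cosh J_e$. Here $t=\tanh J_e$, and $m=\av{\si_x\si_y}$ is computed before $e$ is added, so it is independent of $t$. By symmetry $\E\ln(1+tm)=\frac12\E\ln(1-t^2m^2)$. By concavity $\ln(1-t^2m^2)\geq m^2\ln(1-t^2)$. Therefore
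\begin{equation}
0\leq-\E\ln(1+tm)\leq\E m^2\ \E\ln\cosh J_e\leq\tfrac12\beta^2S_e\,\E m^2 .
\end{equation}
Without $e$, a walk from $x$ to $y$ has at least two steps. Also $(S^k)_{xy}\leq\delta$ for $k\geq1$. So (\ref{cov}) gives $\E m^2\leq\beta^4\delta/(1-\beta^2)$. We conclude using $\sum_eS_e=|V|/2$.

\subsubsection{Lower bound}

In view of (\ref{upper}), it is enough to prove that for every $n$
\begin{equation}
\liminf\chi\geq\sum_{k=0}^n\beta^{2k}
\label{lower}
\end{equation}
along every sequence on which $\delta\to0$ and $\chi$ stays bounded. Fix $n\geq1$ and put $r=1/(4n)$.

\paragraph{Projection on walks}
Let $t_e=\tanh J_e$, $\bar t_e=t_e\mathbf 1(|t_e|\leq r)$ and $q_e=\E\bar t_e^{\,2}$. By dominated convergence $q_e=(1-o(1))\beta^2S_e$, uniformly in $e$. Write $\bar t(\gamma)$ and $q(\gamma)$ for the products along $\gamma$, and consider only walks with $q(\gamma)>0$. Distinct self-avoiding walks from $x$ to $y$ have distinct bond sets, so the variables $\bar t(\gamma)$ are orthogonal. Bessel's inequality gives
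\begin{equation}
\chi\geq1+\frac1{|V|}\sum_{1\leq|\gamma|\leq n}q(\gamma)\,w(\gamma)^2,\qquad
w(\gamma)=\frac{\E\big[\bar t(\gamma)\av{\si_{x_0}\si_{x_k}}\big]}{q(\gamma)},
\label{bessel}
\end{equation}
where $\gamma=(x_0,\dots,x_k)$ is self-avoiding. We show that $w(\gamma)$ is close to one for most $\gamma$.

\paragraph{The coefficient of one walk}
Let $e_i=\{x_{i-1},x_i\}$ and $s_i=\si_{x_{i-1}}\si_{x_i}$. Let $\nu$ be the law of $(s_1,\dots,s_k)$ when the couplings on $\gamma$ are set to zero, and let $u$ be the uniform law on $\{\pm1\}^k$. Then $\av{\si_{x_0}\si_{x_k}}=\Phi(t_{e_1},\dots,t_{e_k})$, where
\begin{equation}
\Phi(z)=\frac{\nu\big[\prod_i(s_i+z_i)\big]}{\nu\big[\prod_i(1+z_is_i)\big]} .
\end{equation}
For complex $|z_i|\leq r$ the denominator differs from one by at most $e^{1/4}-1<\frac13$. The function $\prod_i(s_i+z_i)-\prod_iz_i(1+z_is_i)$ has mean zero under $u$ and modulus at most 2. Hence
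\begin{equation}
\Big|\Phi(z)-\prod_iz_i\Big|\leq3\|\nu-u\|_1
\end{equation}
on this polydisc. By the Schwarz lemma, the part of $\Phi(z)-\prod_iz_i$ which is odd in every variable is bounded by $3\|\nu-u\|_1\prod_i|z_i/r|$. Only this part contributes to $w(\gamma)-1$, because the $t_{e_i}$ are independent, symmetric and independent of $\nu$. Thus
\begin{equation}
|w(\gamma)-1|\leq3r^{-k}\,\E\|\nu-u\|_1 .
\label{w}
\end{equation}
Restoring the couplings on $\gamma$ moves $\nu$ by at most $\sum_i|J_{e_i}|$ in $\ell^1$, as one sees by differentiating along a linear interpolation. Fourier inversion then gives
\begin{equation}
\E\|\nu-u\|_1\leq k\beta\sqrt\delta+\sum_{\emptyset\neq I\subset\{1,\dots,k\}}\E\,\Big|\Big\langle\prod_{i\in I}s_i\Big\rangle\Big| .
\label{fourier}
\end{equation}

\paragraph{Average over the walk}
Let $x_0,\dots,x_k$ be the Markov chain with transition matrix $S$ and uniform starting point. Each $x_i$ is uniformly distributed. The chain fails to be self-avoiding with probability at most $n^2\delta$.

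Fix $I$ and let $j=\max I$. Then $\prod_{i\in I}s_i=f\si_{x_j}$, where $f$ is a product of spins determined by $x_0,\dots,x_{j-1}$. Put $v=x_{j-1}$. With two independent replicas $\si,\si'$,
\begin{equation}
\sum_yS_{vy}\av{f\si_y}^2=\Big\langle f(\si)f(\si')\sum_yS_{vy}\si_y\si'_y\Big\rangle
\leq\Big[\sum_{y,y'}S_{vy}S_{vy'}\av{\si_y\si_{y'}}^2\Big]^{1/2}.
\end{equation}
Since $\sum_vS_{vy}S_{vy'}\leq\delta$, the average of the right side over $v$ and the disorder is at most $(\delta\chi)^{1/2}$. So each term of the sum in (\ref{fourier}) has average at most $(\delta\chi)^{1/4}$ over the chain, and this tends to zero.

By (\ref{w}) and $w^2\geq1-2|w-1|$, the walks of length $k$ contribute at least $\beta^{2k}-o(1)$ to (\ref{bessel}). This proves (\ref{lower}). \qed

\section{Infinite volume limit}

We return to $\Z^d$ and fix $\beta<\beta_*$ and $h$. Then $c_n(\beta)\leq Ke^{-cn}$, and a step has length at most $W$. Therefore
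\begin{equation}
G(x,A)\leq Ke^{-c\,{\rm dist}(x,A)}
\label{decay}
\end{equation}
in every subvolume. The same bound holds on the periodic cube, with the periodic distance, because a self-avoiding walk there lifts to one on $\Z^d$.

\begin{theor}
Let $\ell=\lfloor L^\alpha\rfloor$ with $\alpha=\frac14(d+1)^{-3}$. With probability tending to one as $L\to\infty$,
\begin{equation}
\max_\eta\ \|\mu^\eta_{\La_L}-\mu^+_{\La_L}\|_{\La_\ell}\leq Ke^{-c\ell}.
\label{all}
\end{equation}
\end{theor}

Part (a) of Theorem~1 follows at once. Almost surely (\ref{all}) holds for infinitely many $L$. The marginal of any Gibbs state on $\La_L$ is a mixture of the $\mu^\eta_{\La_L}$, so any two Gibbs states agree on every finite set. Existence follows from compactness.

\paragraph{Outline of the proof}
We use the scales
\begin{equation}
m=2\ell+2W+1,\qquad R=3m^{d+1},\qquad R'=R^{d+1},\qquad s=\ell+R'+W,
\end{equation}
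and put $N=(2R'+2W+1)^d$. All of these are small powers of $L$, which we take large. Write
\begin{equation}
\nu=\mu^\eta_{\La_L},\qquad \pi_r=\mu^+_{\La_r},\qquad \pi=\pi_L ,
\end{equation}
where $\eta$ is arbitrary and may depend on $J$. We measure the difference between $\nu$ and $\pi$ by
\begin{equation}
T_x=\|\nu-\pi\|_{Q(x,R)},\qquad {\cal T}(r)=\sum_{x\in\La_r}T_x .
\end{equation}
Lemma~5 bounds the volume sum ${\cal T}$ by a relative entropy. Lemma~6 bounds that entropy by the sum of the $T_x$ over a surface. In both lemmas the random errors do not depend on $\eta$, so no union bound over boundary conditions is needed. Together the lemmas force ${\cal T}$ to grow exponentially unless $T_0$ is very small.

\subsection{Volume estimate}

Let $B_x=Q(x,R')$ and
\begin{equation}
\varphi_x(\si)=\|\mu^\si_{B_x}-\mu^+_{B_x}\|_{Q(x,R)}\ \in[0,2].
\end{equation}
This depends only on the spins in $\partial B_x$ and on the couplings which touch $B_x$.

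\begin{lemma}
Let $g>0$ be a function of the spins in $\partial B_x$, independent of the couplings which touch $B_x$. Let $\rho$ be the measure under which $\si_{\partial B_x}=\tau$ has probability proportional to $g(\tau)Z^\tau_{B_x}$, and the spins in $B_x$ have conditional law $\mu^\tau_{B_x}$. Then, uniformly in $g$,
\begin{equation}
\E\,\rho(\varphi_x)\leq Ke^{-cR'} .
\end{equation}
\end{lemma}

\paragraph{Proof}
Write $B=B_x$, $A=\partial B$ and $Q=Q(x,R)$. Condition on $g$ and normalize it by $\sum_\tau g(\tau)=1$. Then $\rho$ has the form (\ref{system}). Let $\omega(\rho)$ be the $\ell^1$ distance between the joint law of $(\si_Q,\si_A)$ and the product of its marginals. It can be written in two ways:
\begin{equation}
\omega(\rho)=\sum_\tau\rho(\si_A=\tau)\,\|\mu_B^\tau-\rho\|_Q
=\sum_\zeta\rho(\si_Q=\zeta)\,\|\rho(\,\cdot\,|\si_Q=\zeta)-\rho\|_A .
\label{omega}
\end{equation}
In the second form we bound $\rho(\si_Q=\zeta)$ by one. Conditioning on $\si_Q=\zeta$ pins the sites of $Q$, so (\ref{change}) and (\ref{decay}) apply to each term. As $|Q|=o(R')$,
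\begin{equation}
\E\,\omega(\rho)\leq K2^{|Q|}|Q|\,e^{-c(R'-R)}\leq Ke^{-cR'}=:\vep .
\label{omegab}
\end{equation}

To compare with $\mu_B^+$, let $\rho^{(j)}$, $j\in\Z$, be defined by the weight $g+e^j\mathbf 1(\tau\equiv+)$. It also satisfies (\ref{omegab}), and
\begin{equation}
\rho^{(j)}=(1-a_j)\rho+a_j\mu^+_B,\qquad
\frac{a_j}{1-a_j}=\frac{e^jZ_B^+}{\sum_\tau g(\tau)Z_B^\tau}.
\end{equation}
Put $Y=2\sum_{e\cap B\neq\emptyset}|J_e|$, so that $|\ln(Z_B^\tau/Z_B^+)|\leq Y$. There is then an integer $|j|\leq Y+1$ with $a_j\in[\frac14,\frac34]$. For this $j$, the first form of (\ref{omega}) and the triangle inequality give $\omega(\rho^{(j)})\geq\frac14\rho(\varphi_x)$. Hence for every integer $n\geq1$
\begin{equation}
\E\,\rho(\varphi_x)\leq4(2n+1)\vep+2\,\PP(Y+1>n)\leq12n\vep+\frac{K|B|}n .
\end{equation}
Choose $n=\lceil\vep^{-1/2}\rceil$. \qed

\begin{lemma}
For each integer $s\leq r\leq L/2$ there is a random variable $X_r\geq0$, not depending on $\eta$, with $\E X_r\leq K|\La_L|e^{-cR'}$, such that for all $\eta$
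\begin{equation}
{\cal T}(r-s)\leq N\,H_{\La_{r-\ell}}(\nu|\pi_r)+X_r .
\label{volume}
\end{equation}
\end{lemma}

\paragraph{Proof}
For $x\in\La_{r-s}$ we have $B_x\cup\partial B_x\subset\La_{r-\ell}$. Conditioning on the spins outside $B_x$ gives
\begin{equation}
T_x\leq\nu(\varphi_x)+\pi(\varphi_x).
\end{equation}
Split $\La_{r-s}$ into at most $N$ residue classes $C$ modulo $2R'+2W+1$. For each class, (\ref{variational}) gives
\begin{equation}
\sum_{x\in C}\nu(\varphi_x)\leq H_{\La_{r-\ell}}(\nu|\pi_r)+\ln\pi_r\Big(\exp\sum_{x\in C}\varphi_x\Big).
\end{equation}
Thus (\ref{volume}) holds with
\begin{equation}
X_r=\sum_C\ln\pi_r\Big(\exp\sum_{x\in C}\varphi_x\Big)+\sum_{x\in\La_{r-s}}\pi(\varphi_x).
\end{equation}

To bound the mean, list a class as $x_1,x_2,\dots$. Let $\rho_k$ be the probability measure proportional to $\exp[\sum_{i<k}\varphi_{x_i}]\,\pi_r$. Since $e^u\leq1+4u$ on $[0,2]$,
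\begin{equation}
\ln\pi_r\Big(\exp\sum_{x\in C}\varphi_x\Big)=\sum_k\ln\rho_k\big(e^{\varphi_{x_k}}\big)\leq4\sum_k\rho_k(\varphi_{x_k}).
\end{equation}
The cubes $B_{x_i}\cup\partial B_{x_i}$ are disjoint. So the tilt in $\rho_k$ involves neither the spins in $B_{x_k}$ nor the couplings which touch it. After summing over the spins outside $B_{x_k}\cup\partial B_{x_k}$, the measure $\rho_k$ is therefore of the kind considered in Lemma~4. The same is true of $\pi$. Applying that lemma to each term gives the bound on $\E X_r$. \qed

\subsection{Surface estimate}

Define
\begin{equation}
M=1+2|h|+2\max_{x\in\La_L}\sum_y|J_{xy}| .
\end{equation}
Given all other spins, a spin in $\La_L$ takes either value with probability at least $e^{-M}$.

\begin{lemma}
For each integer $s\leq r\leq L/2$ there is a random variable $Y_r\geq0$, not depending on $\eta$, with $\E Y_r\leq K|\La_L|^2e^{-c\ell}$, such that for all $\eta$
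\begin{equation}
H_{\La_{r-\ell}}(\nu|\pi_r)\leq2M\big[{\cal T}(r+W)-{\cal T}(r)\big]+MY_r .
\label{surface}
\end{equation}
\end{lemma}

\paragraph{Remarks}
We shall pin the shell around $\La_r$ by local moves, replace the interior by an independent sample, and release the shell. The free energy of pinning cancels between the two directions. The use of a few layers of local resampling to pass from one Gibbs measure to another is in the spirit of Brand\~ao and Kastoryano \cite{BK}.

\paragraph{Proof}
List the sites of the shell $\La_{r+W}\setminus\La_r$ as $x_1,\dots,x_n$, so that each residue class modulo $m$ forms a consecutive block. There are at most $m^d$ blocks. Let $\Omega_k$ be the event $\si_{x_1}=\dots=\si_{x_k}=1$. Let $\nu^k$ and $\pi^k$ be $\nu$ and $\pi$ conditioned on $\Omega_k$. Put $C_k=Q(x_k,\ell)$ and $O_k=\La_L\setminus C_k$.

We use three kinds of Markov kernels on $\{\pm1\}^{\La_L}$. None depends on $\eta$.
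\begin{itemize}
\item $F_k$ resamples $C_k$ from $\mu^\si_{C_k}$, conditioned on $\si_{x_i}=1$ for all $x_i\in C_k$ with $i\leq k$.
\item $U_k$ does the same with $i<k$ in place of $i\leq k$.
\item $E$ replaces the spins in $\La_r$ by an independent sample of $\pi_r$.
\end{itemize}
Set
\begin{equation}
\rho_0=\nu,\qquad\rho_k=\rho_{k-1}F_k,\qquad\rho'_n=\rho_nE,\qquad\rho'_{k-1}=\rho'_kU_k .
\label{cycle}
\end{equation}
Both $\rho_k$ and $\rho'_k$ are supported on $\Omega_k$.

\paragraph{Entropy balance}
Let $w_k(\si)$ be the probability that $U_k$ sets $\si_{x_k}=1$. It depends only on the spins in $\partial C_k$, and $e^{-M}\leq w_k\leq1$. On $O_k$, the density of $\nu^k$ with respect to $\nu^{k-1}$ is $w_ke^{-f_k}$, where $f_k=\ln\nu^{k-1}(w_k)$.

The measures $\rho_k$ and $\nu^k$ have the same conditional law given $\si_{O_k}$, and $\rho_k=\rho_{k-1}$ on $O_k$. Therefore
\begin{align}
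H(\rho_k|\nu^k)&=H_{O_k}(\rho_{k-1}|\nu^{k-1})-\rho_k(\ln w_k)+f_k\nonumber\\
&\leq H(\rho_{k-1}|\nu^{k-1})-\rho_k(\ln w_k)+f_k .
\end{align}
In the same way
\begin{equation}
H(\rho'_{k-1}|\nu^{k-1})\leq H(\rho'_k|\nu^k)+\rho'_k(\ln w_k)-f_k .
\end{equation}
Sum both inequalities over $k$, and use $H(\rho_0|\nu)=0\leq H(\rho'_0|\nu)$. The $f_k$ cancel and we obtain
\begin{equation}
H(\rho_n|\nu^n)-H(\rho'_n|\nu^n)\leq\sum_k(\rho'_k-\rho_k)(\ln w_k)\leq M\sum_k\|\rho'_k-\rho_k\|_{\partial C_k}.
\label{balance}
\end{equation}

The shell has thickness $W$, so $\nu^n$ is the product of $\pi_r$ and a measure on $\La_L\setminus\La_r$. In particular $H(\rho'_n|\nu^n)=H_{\La_L\setminus\La_r}(\rho_n|\nu^n)$. By (\ref{super}), the left side of (\ref{balance}) is at least $H_{\La_r}(\rho_n|\pi_r)$. No cube $C_k$ meets $\La_{r-\ell}$, so $\rho_n=\nu$ there. Hence
\begin{equation}
H_{\La_{r-\ell}}(\nu|\pi_r)\leq M\sum_k\|\rho'_k-\rho_k\|_{\partial C_k}.
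\label{balance2}
\end{equation}

\paragraph{The reference measure}
Let $\tilde\rho_k$ and $\tilde\rho'_k$ be defined by (\ref{cycle}), starting from $\pi$ instead of $\nu$. Put
\begin{equation}
\vep_k=\|\pi^k-\pi^{k-1}\|_{O_k},\qquad \vep=\sum_k\vep_k .
\end{equation}
The measures $\pi^k$ and $\pi^{k-1}$ have nonrandom boundary conditions and differ only by the pinning of $x_k$. By (\ref{change}) and (\ref{decay}), $\E\vep_k\leq Ke^{-c\ell}$.

Comparing conditional laws given $\si_{O_k}$, we find
\begin{equation}
\|\pi^{k-1}F_k-\pi^k\|_{\La_L}=\|\pi^kU_k-\pi^{k-1}\|_{\La_L}=\vep_k .
\end{equation}
Also $\pi^nE=\pi^n$. Markov kernels contract $\ell^1$, so $\tilde\rho_k$ is within $\vep$ of $\pi^k$, and $\tilde\rho'_k$ is within $2\vep$ of it. Thus
\begin{equation}
\|\tilde\rho'_k-\tilde\rho_k\|_{\La_L}\leq3\vep .
\label{ref}
\end{equation}

\paragraph{Locality}
Say that a kernel has range $t$ if, for every set $D$, the law of its output on $D$ depends only on the input spins within distance $t$ of $D$. Ranges add under composition. The kernel $E$ has range zero.

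Within one block the cubes $C_k\cup\partial C_k$ are disjoint and have diameter less than $m$. So any product of distinct kernels $F_k$ from one block has range $m$, and likewise for the $U_k$. The maps $\nu\mapsto\rho_k$ and $\nu\mapsto\rho'_k$ therefore have range $2m^{d+1}$. Since $\ell+W+2m^{d+1}\leq R$,
\begin{equation}
\|\rho_k-\tilde\rho_k\|_{\partial C_k}\leq T_{x_k},\qquad
\|\rho'_k-\tilde\rho'_k\|_{\partial C_k}\leq T_{x_k}.
\end{equation}
Together with (\ref{ref}) this gives $\|\rho'_k-\rho_k\|_{\partial C_k}\leq2T_{x_k}+3\vep$. Inserting this in (\ref{balance2}) proves (\ref{surface}), with $Y_r=3n\vep$. \qed

\subsection{Sum over the shells}

We now prove Theorem~4. Let $\vep_0=e^{-c_0\ell}$, and consider the event
\begin{equation}
M\leq\ell,\qquad X_r+N\ell\,Y_r\leq\vep_0\quad\text{for all }s\leq r\leq L/2 .
\label{good}
\end{equation}
The variable $\xi$ has all moments, and $L$ and $N$ are bounded by powers of $\ell$. By Markov's inequality, the probability of (\ref{good}) tends to one if $c_0$ is small enough.

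Put $\Theta=2\ell N$. On this event Lemmas~5 and 6 give, for every $\eta$,
\begin{equation}
{\cal T}(r-s)\leq\Theta\big[{\cal T}(r+W)-{\cal T}(r)\big]+\vep_0 .
\end{equation}
The function $b(r)={\cal T}(r)-\vep_0$ is nondecreasing, so
\begin{equation}
b(r+W)\geq b(r)+\frac{b(r-s)}\Theta\geq\Big(1+\frac1\Theta\Big)\,b(r-s).
\end{equation}
Starting from $b(0)$, we can apply this $j=\lfloor L/(2(s+W))\rfloor$ times. Since $b\leq2|\La_L|$,
\begin{equation}
T_0\leq\vep_0+2|\La_L|\,e^{-j/(2\Theta)} .
\end{equation}
Finally $\Theta(s+W)\leq K\ell^{1+(d+1)^3}\leq K\sqrt L$, so the last term is at most $Ke^{-c\sqrt L}$. As $\La_\ell\subset Q(0,R)$, this gives (\ref{all}). \qed

\subsection{Decay of correlations and regularity of the pressure}

By uniqueness, $\mu^+_{\La_L}$ converges almost surely to the Gibbs state. Part (b) of Theorem~1 then follows from (\ref{cov}), (\ref{decay}) and bounded convergence.

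For part (c), fix $\beta_1<\beta_*$ and work on a rectangle $|\beta|\leq\beta_1$, $|h|\leq h_1$. The sign of $\beta$ is immaterial, and (\ref{decay}) is uniform on the rectangle. Translation invariance of the periodic cube gives
\begin{equation}
\partial_h{\cal P}_L=\E\av{\si_0}_L^{\rm per},\qquad
\partial_\beta{\cal P}_L=\frac12\sum_y\sqrt{S_{0y}}\ \E\big[\xi_{0y}\av{\si_0\si_y}_L^{\rm per}\big].
\label{grad}
\end{equation}

In the periodic measure on either $\La_L$ or $\La_{L+1}$, pin the sites of $\La_L\setminus\La_{L-W}$ to $+1$. In both cases the law of the interior becomes $\mu^+_{\La_{L-W}}$. By (\ref{change}) and (\ref{decay}), the two periodic marginals on $\La_W$ therefore differ by at most $Ke^{-cL}$ in mean. Put $v_L=\nabla{\cal P}_{L+1}-\nabla{\cal P}_L$. Using Cauchy--Schwarz for the factor $\xi_{0y}$, we get
\begin{equation}
\|v_L\|_{C^0}\leq Ke^{-cL}.
\end{equation}

A derivative of order $k$ of a Gibbs average in (\ref{grad}) is a joint cumulant with $k$ further variables, each bounded by $|\La_L|+\sum_e\sqrt{S_e}\,|\xi_e|$. Hence $\|v_L\|_{C^k}\leq K_kL^{dk}$. The Landau--Kolmogorov interpolation inequality on the rectangle gives
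\begin{equation}
\|v_L\|_{C^k}\leq K_k\|v_L\|_{C^0}^{1/2}\|v_L\|_{C^{2k}}^{1/2}\leq K_kL^{dk}e^{-cL},
\end{equation}
which is summable in $L$ for each $k$. Since ${\cal P}_L(0,0)=\ln2$, the functions ${\cal P}_L$ converge together with all their derivatives. Theorem~1 is proved. \qed

\appendix
\section{Walsh and entropy formalism}

We collect here the standard facts used above.

\paragraph{Walsh expansion}
A function $F$ of finitely many independent uniform signs, with values in a Euclidean space, has the orthogonal expansion $F(\vep)=\sum_B\hat F(B)\prod_{y\in B}\vep_y$. Let the pairs $(\vep_y,\vep'_y)$ be independent, with uniform marginals and $\E\vep_y\vep'_y=s$. Then
\begin{equation}
\E\,F(\vep)\cdot F(\vep')=\sum_Bs^{|B|}\|\hat F(B)\|_2^2 .
\label{noise}
\end{equation}
The difference $\nabla_yF=F|_{\vep_y=1}-F|_{\vep_y=-1}$ equals $2\sum_{B\ni y}\hat F(B)\prod_{y'\in B\setminus\{y\}}\vep_{y'}$. Hence
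\begin{equation}
\sum_y\E\|\nabla_yF\|_2^2=4\sum_B|B|\,\|\hat F(B)\|_2^2 .
\label{dirichlet}
\end{equation}

\paragraph{Relative entropy}
For probability measures on a finite product space, $H(\rho|\pi)=\sum_\si\rho(\si)\ln[\rho(\si)/\pi(\si)]$ is nonnegative. It equals $H_D(\rho|\pi)$ plus the mean relative entropy of the conditional laws given $\si_D$. So $H_D\leq H$, with equality when those conditional laws agree. If $\pi$ is the product of its marginals on $D$ and $D^c$, then
\begin{equation}
H(\rho|\pi)\geq H_D(\rho|\pi)+H_{D^c}(\rho|\pi),
\label{super}
\end{equation}
the difference being a mutual information under $\rho$. For any function $f$ of $\si_D$, Jensen's inequality gives
\begin{equation}
\rho(f)\leq H_D(\rho|\pi)+\ln\pi(e^f).
\label{variational}
\end{equation}

\end{document}
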